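\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\tlie}{\mathfrak{t}}
\newcommand{\zlie}{\mathfrak{z}}
\newcommand{\Gad}{\overline{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
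\newcommand{\flows}{\mathscr{F}}
\newcommand{\scal}[2]{\langle #1\,|\,#2\rangle}

\title[Rigidity of flows and asymptotics of graph functionals]{Rigidity of flows and the asymptotics of graph functionals on a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a simple and simply connected compact Lie group, and $S$ a graph whose edges carry irreducible representations of $G$. The graph functional $\GF_S$ is the Haar integral of the product of the corresponding characters, with one variable per vertex; it is the squared norm of the spin network of $S$. Méliot met these integrals in the spectral theory of random geometric graphs, and conjectured their behaviour for large highest weights. We determine this behaviour, in generic directions, for every group and every graph. The problem reduces to $3$-edge-connected graphs, for which the answer is as follows.
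\begin{enumerate}
\item If $G$ has rank at least $2$, then $\GF_S$ is asymptotic to the volume of a space of Lie algebra valued flows with prescribed spectra. The leading term never oscillates.
\item If $G=\SU(2)$, the same formula holds if and only if $S$ cannot be contracted to a trivalent graph with at least four vertices.
\end{enumerate}
Thus, oscillations of Ponzano--Regge type in the leading term only exist in rank one. Both statements come from a rigidity theorem: exactly in these cases, a generic flow is determined up to conjugation by the conjugacy classes of its restrictions to the vertices.
\end{abstract}
\maketitle
\tableofcontents

\section{Graph functionals on compact Lie groups}
Throughout, $G$ is a simple and simply connected compact Lie group, with rank $d$, with $l$ positive roots and with dimension $n=d+2l$. Its Lie algebra $\glie$ carries an invariant scalar product, and $g\cdot\xi$ denotes the adjoint action of $G$ or of $\Gad=G/Z(G)$. We fix a maximal torus $T$, and we view the weights as elements of $\tlie$, so that $\E^\lambda(\exp Y)=\E^{\I\scal{\lambda}{Y}}$. The closed Weyl chamber is $C$, and its interior is $C'$. The irreducible representation $V^\lambda$ has character $\ch^\lambda$ and dimension $d_\lambda=\delta(\lambda+\rho)$, where $\delta(x)=\prod_{\alpha>0}\scal{x}{\alpha}/\scal{\rho}{\alpha}$.

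A graph $S=(V,E)$ is finite and connected, with $k$ vertices and $r$ arbitrarily oriented edges; loops and multiple edges are allowed. The \emph{cut} of a non-empty proper subset $A\subset V$ is the set of edges between $A$ and $A^c$, and $S$ is \emph{$3$-edge-connected} if every cut has at least three edges. A property is \emph{generic} if it holds outside a semialgebraic set of smaller dimension. We use freely the dimension theory of such sets \cite{BCR98}.

\subsection{Integrals of characters along a graph}
Given dominant weights $\lambda=(\lambda_e)_{e\in E}$, the \emph{graph functional} of $S$ is
\[
\GF_S(\lambda)=\int_{G^V}\ \prod_{e=(a\to b)}\ch^{\lambda_e}(g_a^{-1}g_b)\,\dd g .
\]
One vertex gives dimensions, and two vertices give tensor product multiplicities. In \cite{Mel18}, Méliot showed that the functionals of larger graphs govern the spectral moments of a sparse random geometric graph on $G$. He conjectured that $\GF_S$ is supported by a lattice, on which it counts the integer points of a polytope with generic dimension
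\[
D=lr-n(k-1).
\]
What the computation of the moments calls for is the asymptotic form of this conjecture \cite[\S5.4]{Mel18}: on the same lattice,
\begin{equation}\label{eq:conj}
\GF_S(tx)\simeq t^D\,q_S(x)\qquad(t\to\infty),
\end{equation}
for a homogeneous function $q_S$, which was expected to be piecewise polynomial.

\begin{example}
Let $S$ be a triangle with two of its sides doubled, and $e$ be the third side. The orthogonality of characters gives $\GF_S(\lambda)=c\,c'/d_{\lambda_e}$, where $c$ and $c'$ are the dimensions of the spaces of invariant tensors at the two ends of $e$. For $G=\SU(2)$, the non-zero values are $1/(\lambda_e+1)$. Hence, there is no polytope and no polynomial. However, the predicted exponent $D=-1$ is correct.
\end{example}

The question that survives this example is whether \eqref{eq:conj} holds with \emph{some} homogeneous function $q_S$. This is the question that we answer.

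\subsection{Spin networks and their semiclassical limits}
The group $G^V$ acts on $\bigotimes_e\mathrm{End}(V^{\lambda_e})$, and $\GF_S(\lambda)$ is the squared norm of the projection of $\bigotimes_e\mathrm{id}$ on the invariant vectors. This projection is the \emph{spin network} of $S$, so \eqref{eq:conj} belongs to a much older circle of problems.

For $G=\SU(2)$ and $S=K_4$, the functional is the square of a $6j$ symbol. Wigner \cite{Wig59} predicted its local average. The true asymptotics oscillate around this average, according to a formula found by Ponzano and Regge \cite{PR68} and proved by Roberts \cite{Rob99}. For the other trivalent graphs, Garoufalidis and van der Veen \cite{GV13} proved the existence of asymptotic expansions, and Costantino and Marché \cite{CM15} computed the leading term under non-degeneracy hypotheses. For $S=K_5$, Baez, Christensen and Egan \cite{BCE02} observed numerically that the leading term does \emph{not} oscillate, and they conjectured a formula for a large class of graphs. The stationary points responsible for this behaviour were analysed in \cite{BS03,FL03}.

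Much less is known in higher rank. With two vertices, one has the classical approximation of multiplicities by volumes, see \cite{Hec82,CZ18}. For $K_4$ and the unitary groups, Alekseev, Christandl and Fraser \cite{ACF25} proved that the $6j$ symbols decay exponentially if a certain tetrahedron of Hermitian matrices does not exist, and that they are at least inverse polynomial along some sequence if it does. We are not aware of a published asymptotic formula for general graphs in rank $d\geq 2$.

\subsection{Flows and their spectra}
For $\xi\in\glie^E$ and $a\in V$, let $(\partial\xi)_a$ be the sum of the $\xi_e$ over the edges which enter $a$, minus the sum over the edges which leave $a$. These quantities add up to zero, so we fix a root $o\in V$ and we consider $\partial$ as a map to $\glie^{V\setminus o}$. Its kernel $\flows=\flows(S)$ is the space of \emph{flows}, of dimension $n(r-k+1)$. The \emph{spectrum map}
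\[
\sigma:\flows\to C^E
\]
replaces each $\xi_e$ by its conjugate in $C$. It is continuous, proper and semialgebraic. For two vertices joined by three edges, the description of $\sigma(\flows)$ is Horn's problem.

For $x\in(C')^E$, we endow $\mathscr{O}_x=\prod_eG\cdot x_e$ with its invariant probability measure. We call $x$ a \emph{regular value} if $\partial:\mathscr{O}_x\to\glie^{V\setminus o}$ is a submersion at every point of $\sigma^{-1}(x)$. In this case, the law of $\partial\xi$ has a smooth density near $0$. We denote its value at $0$ by $\varrho_S(x)$, and we set
\begin{equation}\label{eq:q}
q_S(x)=\left(\frac{(2\pi)^n}{\vol(\Gad)}\right)^{k-1}\varrho_S(x)\,\prod_{e\in E}\delta(x_e).
\end{equation}
This function is homogeneous of degree $D$, and it is positive exactly when $x\in\sigma(\flows)$. We shall see that a generic $x$ is a regular value, and that $\sigma(\flows)$ has non-empty interior if $S$ is $3$-edge-connected.

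\subsection{Main results and outline of the paper}
Let $A_S$ be the lattice of families of weights $\lambda$ such that each $(\partial\lambda)_a$ belongs to the root lattice. The functional vanishes outside $A_S$. We say that $S$ \emph{has a trivalent quotient} if $V$ can be partitioned into at least four sets, each of which has a cut of size exactly three.

\medskip
\paragraph{\textbf{Asymptotics}} Our main result is the following.

\begin{theorem}\label{thm:main}
Let $S$ be a $3$-edge-connected graph with at least two vertices.
\begin{enumerate}
\item Suppose that $d\geq2$, or that $G=\SU(2)$ and $S$ has no trivalent quotient. There is a closed semialgebraic cone $\mathscr{N}\subset C^E$ with $\dim\mathscr{N}<dr$, such that for every compact set $K\subset C^E\setminus\mathscr{N}$ one can find $\kappa>0$ with
\[
\GF_S(tx)=t^D\left(q_S(x)+O(t^{-\kappa})\right),
\]
uniformly for $x\in K$ and $t\geq1$ such that $tx\in A_S$.
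\item Suppose that $G=\SU(2)$ and $S$ has a trivalent quotient. For almost every $x\in\sigma(\flows)$, the quantity $t^{-D}\,\GF_S(\lambda)$ has no limit when $t\to\infty$ and $\lambda/t\to x$ with $\lambda\in A_S$.
\end{enumerate}
\end{theorem}

The functional of an arbitrary graph is an explicit product of functionals of $3$-edge-connected graphs (Section \ref{subsec:cuts}), so the connectivity assumption costs nothing. Let us list some consequences of the first item.
\begin{itemize}
\item If $x\notin\mathscr{N}$ is the spectrum of a flow, then the spin network with labels $tx$ is non-zero for \emph{every} large $t$ such that $tx\in A_S$.
\item In rank $d\geq2$, the squared norm of the tetrahedral network has exact order $t^{-3d}$ at these points, and Wigner's prediction holds without any averaging.
\item For $\SU(2)$, every $4$-edge-connected graph is covered. For $K_5$, one obtains Conjecture 1 of \cite{BCE02} for generic spins, the degenerate $10j$ symbol being understood as \eqref{eq:q}.
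\end{itemize}
We make no claim about the directions in $\mathscr{N}$, which contains the walls and the caustics, and we do not compute the exponent $\kappa$.

\medskip
\paragraph{\textbf{Rigidity}} A \emph{twist} of $\xi\in\glie^E$ is a family $g\in\Gad^V$ such that
\[
g_a\cdot\xi_e=g_b\cdot\xi_e\qquad\text{for every edge }e=(a\to b).
\]
We denote this common value by $(g\xi)_e$. If $\xi$ is a flow, then so is $g\xi$, and one obtains in this way all the flows which are conjugate to $\xi$ around each vertex. We call $\xi$ \emph{globally rigid} if all its twists are constant.

\begin{theorem}\label{thm:rigidity}
Let $S$ be $3$-edge-connected. If $d\geq2$, then a generic flow on $S$ is globally rigid. If $G=\SU(2)$, then a generic flow is globally rigid if and only if $S$ has no trivalent quotient.
\end{theorem}

The two theorems are linked by an oscillatory integral whose stationary points are the pairs made of a flow and of a twist. The constant twists yield $q_S$, and Theorem \ref{thm:rigidity} makes the others negligible.

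When $G=\SU(2)$ and $S$ is a polyhedral graph, a flow is a realisation of the dual polyhedron in $\R^3$, and a twist reassembles the same faces in another way. In this case, Theorem \ref{thm:rigidity} is closely related to the theorem of Jordán and Tanigawa on braced triangulations \cite{JT19}, see also \cite{CJT20}. We borrow two ideas from this theory: the limiting argument behind Whiteley's vertex splitting \cite{Whi90}, and Connelly's stress criterion \cite{Con05}. In higher rank, there is no such criterion at our disposal. We prove instead that the infinitesimally flexible flows have codimension at least two, and we use this to spread global rigidity from one degenerate flow to almost all flows.

\medskip
\paragraph{\textbf{Outline}} Section \ref{sec:ingredients} collects the elementary tools. Theorem \ref{thm:rigidity} is proved in Sections \ref{sec:higher} and \ref{sec:rankone}, and Theorem \ref{thm:main} in Section \ref{sec:asymptotics}. Section \ref{sec:poisson} returns to random geometric graphs, and the appendix contains two explicit configurations.

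\section{Ingredients from representation theory and graph theory}\label{sec:ingredients}

\subsection{Factorisation along small cuts}\label{subsec:cuts}
For $A\subset V$, let $S/A$ be obtained by deleting the edges inside $A$ and merging $A$ into one vertex. Reversing an edge and dualising its representation does not change $\GF_S$, so we may assume that all the edges of the cut leave $A$. Let $I$ be the space of invariants of the tensor product of their representations. The following rule is classical in recoupling theory.

\begin{lemma}\label{lem:cut}
If $I=0$, then $\GF_S=0$. If $\dim I\leq1$, then $\GF_S=\GF_{S/A}\,\GF_{S/A^c}$.
\end{lemma}

\begin{proof}
Attach a variable $y_e$ to the outer end of each edge of the cut, and let $R(y)$ be the tensor product of the corresponding representation matrices. Integrating the factors which meet $A$ over $G^A$ gives a function $\tr(M\,R(y))$. The substitutions $g_a\mapsto hg_ah'$ show that $M=PMP$, where $P$ is the orthogonal projection on $I$. If $I=0$, then $M=0$, and all three functionals vanish. If $\dim I=1$, then $M=(\tr\,M)\,P$. Now $\tr\,M=\GF_{S/A^c}$, and $\tr(P\,R(y))$ is the contribution of the merged vertex of $S/A$.
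\end{proof}

Taking for $A$ a single vertex and considering the action of the centre, we see that $\GF_S$ vanishes outside $A_S$. Schur's lemma gives $\dim I\leq1$ for all cuts of size at most two. A bridge must carry the trivial representation, and a vertex of degree two is removed by the rule $\ch^\lambda*\ch^\mu=1_{\lambda=\mu}\,\ch^\lambda/d_\lambda$. Therefore, every graph functional is a product of Kronecker symbols, of powers of dimensions and of functionals of $3$-edge-connected graphs. For $\SU(2)$, the lemma also applies to the cuts of size three.

\subsection{Motions and twists}
A \emph{framework} is any $\varphi\in\glie^E$. A \emph{motion} of $\varphi$ is a family $X\in\glie^V$ such that $[X_b-X_a,\varphi_e]=0$ for every edge $e=(a\to b)$. We call $\varphi$ \emph{rigid} if all its motions are constant. This is a Zariski open condition, which also makes sense over $\C$. Neither the motions nor the twists change when some $\varphi_e$ is multiplied by a non-zero scalar. Unless stated otherwise, we identify $\Gad^{V\setminus o}$ with the families such that $g_o=1$.

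\begin{lemma}\label{lem:basic}~
\begin{enumerate}
\item If $g\in\Gad^{V\setminus o}$ is a twist of $\varphi$ and $g\varphi$ is rigid, then the map $h\mapsto(h_a\cdot\varphi_e-h_b\cdot\varphi_e)_e$ on $\Gad^{V\setminus o}$ is an immersion at $g$.
\item The frameworks which are both rigid and globally rigid form an open set.
\item For a flow $\xi$ with $x=\sigma(\xi)\in(C')^E$, the following are equivalent: $\xi$ is rigid; $\sigma$ is a submersion at $\xi$; $\partial:\mathscr{O}_x\to\glie^{V\setminus o}$ is a submersion at $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The curve $h_a=\exp(sX_a)\,g_a$ is tangent to the kernel if and only if $X$ is a motion of $g\varphi$.

(2) By (1) with $g=1$, there is a neighbourhood of $1$ which contains no other twist of any framework close to $\varphi$. The complement of this neighbourhood is dealt with by compactness. (Compare with \cite{CW10}.)

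(3) The orthogonal complement of $\flows$ in $\glie^E$ consists of the gradients $(X_b-X_a)_e$. The orthogonal complement of the tangent space to $\mathscr{O}_x$ is the product of the centralisers of the $\xi_e$. Each of the three conditions says that these two subspaces intersect trivially.
\end{proof}

By (3), Sard's theorem and the properness of $\sigma$, the points of $C^E$ which are not regular values form a closed semialgebraic cone of dimension smaller than $dr$.

We shall also use the following remark. If $\overline{S}$ is obtained from $S$ by merging some disjoint connected sets of vertices, then the restriction $\flows(S)\to\flows(\overline{S})$ is onto, and the twists of the restricted flow are the twists which are constant on these sets. In a $3$-edge-connected graph, a set whose cut has size three is connected.

\subsection{Degeneration of a flow along an edge}\label{subsec:degeneration}
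By a theorem of Mader (\cite{Mad78}, see \cite[Theorem 1]{MNS12}), every $3$-edge-connected graph is obtained from the graph with two vertices and three parallel edges by a sequence of the following operations, which preserve $3$-edge-connectivity:
\begin{itemize}
\item add an edge, possibly a loop;
\item subdivide an edge, and join the new vertex to an old one;
\item subdivide two distinct edges, and join the two new vertices.
\end{itemize}
The initial graph is itself obtained from a single vertex by the first two operations, so our inductions can start from the graph with no edge.

Suppose that $S$ is obtained from $S'$ by one operation, the new edge being $e_0=(b\to c)$. A flow $\xi^0$ on $S'$ extends to $S$, with the value $0$ on $e_0$ and the same value on both halves of a subdivided edge. Let $\gamma\in\{0,\pm1\}^E$ be an oriented cycle with $\gamma_{e_0}=1$. Every flow on $S$ can be written uniquely as $\xi^0+\gamma\eta$ with $\eta\in\glie$. For a scalar $\varepsilon$, we define a framework $\varphi^\varepsilon=\varphi^\varepsilon(\xi^0,\eta)$ by
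\[
\varphi^\varepsilon_{e_0}=\eta,\qquad\varphi^\varepsilon_e=\xi^0_e+\varepsilon\gamma_e\eta\quad(e\neq e_0).
\]
For $\varepsilon\neq0$, it has the same motions and twists as the flow $\xi^0+\varepsilon\gamma\eta$.

If $b$ subdivides an edge $f$, let $\zlie_b$ and $Z_b$ be the centralisers of $\xi^0_f$ in the Lie algebra and in $\Gad$. If $b$ is an old vertex, set $\zlie_b=0$ and $Z_b=\{1\}$. We define $\zlie_c$ and $Z_c$ in the same way.

\begin{lemma}\label{lem:limit}~
\begin{enumerate}
\item Over $\R$ or $\C$, suppose that $\xi^0$ is rigid on $S'$, that $\zlie_b\cap\zlie_c=0$, and that $\eta$ commutes with no non-zero element of $\zlie_b+\zlie_c$. Then $\varphi^0$ is rigid.
\item Suppose that $\xi^0$ is globally rigid on $S'$, that $Z_b\cap Z_c=\{1\}$, and that $\eta$ is fixed by no element of $Z_bZ_c\setminus\{1\}$. Then $\varphi^0$ is globally rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
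A twist of $\varphi^0$ restricts to a twist of $\xi^0$ on $S'$, so we may assume that it equals $1$ on the old vertices. Then $g_b\in Z_b$, $g_c\in Z_c$, and $g_b^{-1}g_c$ fixes $\eta$. Hence $g_b=g_c\in Z_b\cap Z_c$. The proof for motions is identical.
\end{proof}

Since $S'$ has no cut of size at most two, no non-zero gradient is supported by two edges. Consequently, \emph{the values of $\xi^0$ on one or two given edges of $S'$ are arbitrary}: the corresponding linear map to $\glie$ or $\glie^2$ is onto.

\section{Rigidity of the flows in higher rank}\label{sec:higher}
In this section $d\geq2$. Some positive root is then not simple, so $l\geq d+1$. This inequality is the only thing which distinguishes these groups from $\SU(2)$ in our argument.

\subsection{Sums and products of two centralisers}
An element of $\glie_\C$ or of $\Gad$ is \emph{regular} if its centraliser has dimension $d$. The non-regular elements of $\glie_\C$ have codimension at least two \cite{Kos63}.

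\begin{lemma}\label{lem:centraliser}~
\begin{enumerate}
\item Let $U\subset\glie_\C$ be a subspace of dimension at most $2d$ which contains a regular element. The elements $\eta$ which commute with a non-zero element of $U$ have codimension at least two in $\glie_\C$.
\item If $T_1,T_2$ are maximal tori of $\Gad$, then a generic $\eta\in\glie$ is fixed by no element of $T_1T_2\setminus\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A non-zero adjoint orbit spans $\glie_\C$. Hence, a maximal torus of the complex adjoint group acts faithfully on it, and therefore freely at a generic point. The orbits of the torus are isotropic for the Kirillov--Kostant form, so the adjoint orbit has dimension at least $2d$.

Consider the pairs $([X],\eta)\in\mathbb{P}(U)\times\glie_\C$ with $[X,\eta]=0$. Those with $X$ regular form a set of dimension at most $(2d-1)+(n-2l)\leq n-3$. The non-regular $[X]$ lie in a proper subvariety of $\mathbb{P}(U)$, so they contribute a set of dimension at most $(2d-2)+(n-2d)=n-2$.

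(2) Let $h\neq1$ belong to a maximal torus, and let $\mathfrak{m}$ be the orthogonal complement of its fixed subalgebra. Then $\mathfrak{m}+[\mathfrak{m},\mathfrak{m}]$ is a non-zero ideal, so it is $\glie$. Therefore, the roots which occur in $\mathfrak{m}_\C$ span the weight space. They come in opposite pairs, whence $\dim\mathfrak{m}\geq2d$.

Consider the triples $(t_1,t_2,\eta)$ such that $t_1t_2\neq1$ fixes $\eta$. Those with $t_1t_2$ regular form a set of dimension at most $2d+n-2l<n$. The other pairs $(t_1,t_2)$ lie in a proper analytic subset of $T_1\times T_2$, so they contribute a set of dimension at most $(2d-1)+(n-2d)<n$.
\end{proof}

\subsection{The flexible flows have codimension two}

\begin{proposition}\label{prop:codim}
Let $S$ be $3$-edge-connected.
\begin{enumerate}
\item The non-rigid flows have codimension at least two in $\flows_\C$, hence also in $\flows$.
\item There is a non-empty open subset of $\flows$ made of rigid and globally rigid flows.
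\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction, with the notation of Section \ref{subsec:degeneration}.

(1) We first check that the pairs $(\xi^0,\eta)$ such that $\varphi^0$ is not rigid have codimension at least two. By the induction hypothesis, we can discard those with $\xi^0$ non-rigid. The values of $\xi^0$ on the subdivided edges being arbitrary, we can discard those where one of these values is not regular. Lemma \ref{lem:centraliser}(1), applied to $\zlie_b$ and then to $\zlie_b+\zlie_c$ when these spaces are non-zero, shows that the two remaining hypotheses of Lemma \ref{lem:limit}(1) fail in codimension at least two.

Suppose now that the non-rigid flows on $S$ contain a hypersurface. As they form a cone, we may take it to be $\{P=0\}$ with $P$ homogeneous and non-constant. Write
\[
P(\xi^0+\varepsilon\gamma\eta)=\varepsilon^j\,\widetilde{P}(\xi^0,\eta,\varepsilon),\qquad\text{with }P_0=\widetilde{P}(\cdot,\cdot,0)\neq0.
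\]
The polynomial $P_0$ is homogeneous of the same degree as $P$, so its zeros form a hypersurface. No component of $\{\widetilde{P}=0\}$ lies in $\{\varepsilon=0\}$, so every zero of $P_0$ is a limit of zeros of $\widetilde{P}$ with $\varepsilon\neq0$. At these points $\varphi^\varepsilon$ is not rigid. Hence, $\varphi^0$ is not rigid at any zero of $P_0$, a contradiction.

(2) Choose $\xi^0$ generic in the open set given by the induction hypothesis, and then $\eta$ generic. The groups $Z_b$ and $Z_c$ are maximal tori or trivial. By Lemma \ref{lem:centraliser}(2), used first with $T_1=T_2$, the hypotheses of Lemma \ref{lem:limit}(2) hold. Thus $\varphi^0$ is rigid and globally rigid. By Lemma \ref{lem:basic}(2), so is $\varphi^\varepsilon$ for small $\varepsilon$, and so is every flow close to $\xi^0+\varepsilon\gamma\eta$ when $\varepsilon\neq0$.
\end{proof}

\subsection{From one flow to almost all flows}
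We now show that the generic number of twists is the same in all the regions of $\flows$.

\begin{proof}[Proof of Theorem \ref{thm:rigidity} for $d\geq2$]
Set $N=\dim\flows$, and let $B\subset\flows$ be the set of non-rigid flows. Consider the real algebraic set
\[
\mathscr{I}=\{(\xi,g)\in\flows\times\Gad^{V\setminus o}\ |\ g\text{ is a twist of }\xi\},
\]
with the two proper maps $\pi(\xi,g)=\xi$ and $\pi'(\xi,g)=g\xi$. They are exchanged by the involution $(\xi,g)\mapsto(g\xi,g^{-1})$.

If $g\xi$ is rigid, then by Lemma \ref{lem:basic}(1) and the implicit function theorem, a neighbourhood of $(\xi,g)$ in $\mathscr{I}$ has the form
\begin{equation}\label{eq:chart}
\{(\zeta,\psi(\zeta))\ |\ \zeta\in W\},
\end{equation}
where $\psi$ is analytic on a ball centred at $\xi$, and $W$ is the set of zeros of finitely many analytic functions on this ball. In particular, $\pi$ is locally injective at this point. By symmetry, $\pi'$ is locally injective wherever $\xi$ is rigid.

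It follows that $\pi'^{-1}(B)\setminus\pi^{-1}(B)$ has dimension at most $\dim B\leq N-2$. So the closed set $B'=\pi(\pi'^{-1}(B))$, which contains $B$, has dimension at most $N-2$. Its complement $\flows^\circ$ is therefore \emph{connected}, and every point of $\pi^{-1}(\flows^\circ)$ has a chart \eqref{eq:chart}.

Let $\mathscr{J}$ be the set of points of $\pi^{-1}(\flows^\circ)$ at which $W$ is a neighbourhood of $\xi$. It is open. It is also closed in $\pi^{-1}(\flows^\circ)$, because $W$ is the whole ball as soon as it has an interior point. Thus $\pi:\mathscr{J}\to\flows^\circ$ is a proper local homeomorphism, that is, a finite covering. It contains the section $g=1$, and by Proposition \ref{prop:codim}(2), it has degree one.

Consequently, the non-constant twists over $\flows^\circ$ are covered by countably many charts in which $W$ is a proper analytic subset. The flows which are not globally rigid form a semialgebraic set of measure zero, hence of dimension smaller than $N$.
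\end{proof}

\section{Rigidity of the flows in rank one}\label{sec:rankone}
We now take $G=\SU(2)$. Then $\Gad=\SO(3)$, and $\glie_\C=\C^3$ with the cross product and the standard bilinear form. Three generic vectors are independent, so Lemma \ref{lem:limit}(1) and induction show that $\varphi^0(\xi^0,\eta)$ is generically rigid, and that a generic flow on a $3$-edge-connected graph is rigid. On a trivalent graph with at least four vertices, however, the non-rigid flows contain a hypersurface. We shall use the points of this hypersurface to produce stresses of maximal rank.

A $3$-edge-connected graph is \emph{essentially $4$-edge-connected} if, for each cut of size three, one of the two sides is a single vertex.

\subsection{Skew realisations of the trivalent graphs}
Let $\mathscr{H}(S)\subset\C^E$ be the space of scalar flows, so that $\flows_\C=\mathscr{H}(S)\otimes\C^3$.

\begin{definition}
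A \emph{skew realisation} of a simple trivalent graph is a nowhere vanishing flow $\xi\in\flows_\C$, together with a motion $X$ such that $X_b-X_a=\omega_e\xi_e$ with $\omega_e\neq0$ for all $e=(a\to b)$, and such that:
\begin{enumerate}
\item[(R1)] the lines $L_e=(X_aX_b)$ are distinct, and the lines of two disjoint edges are not coplanar;
\item[(R2)] every motion of $\xi$ is the sum of a constant and of a multiple of $X$;
\item[(R3)] the quadratic form $\Omega(z)=\sum_e\omega_ez_e^2$ on $\mathscr{H}(S)$ has a kernel of dimension at most $3$.
\end{enumerate}
\end{definition}

Since the gradients are orthogonal to the flows, the three coordinates of $\xi$ belong to $\ker\Omega$.

\begin{proposition}\label{prop:skew}
Every essentially $4$-edge-connected trivalent graph with at least six vertices has a skew realisation.
\end{proposition}

\begin{proof}
Such a graph is simple, triangle-free and cyclically $4$-edge-connected. By a theorem of Wormald (\cite{Wor79}, see \cite[Theorem 5.2]{NSS23}), every cyclically $4$-edge-connected trivalent graph other than $K_4$ and the cube is obtained from a smaller one by subdividing two disjoint edges and joining the new vertices. From $K_4$, this operation only yields $K_{3,3}$. The cube and $K_{3,3}$ are treated in the appendix. So, let $(\xi^0,X)$ be a skew realisation of $S'$, and let $S$ be obtained by subdividing two disjoint edges $f_1,f_2$ with vertices $b,c$, and by adding $e_0=(b\to c)$.

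\smallskip
\emph{The degenerate configuration.} Choose generic points $X_b\in L_{f_1}$ and $X_c\in L_{f_2}$, and set $\eta=X_c-X_b$. They have the following properties.
\begin{enumerate}
\item[(i)] If an edge $f$ of $S'$ is adjacent to $f_i$, then $\xi^0_f$, $\xi^0_{f_i}$ and $\eta$ are independent. Indeed, the plane spanned by $L_f$ and $L_{f_i}$ cannot contain both $L_{f_1}$ and $L_{f_2}$.
\item[(ii)] If $f\neq f_1,f_2$, then $(X_bX_c)$ and $L_f$ are not coplanar. Otherwise, for generic $X_b$, the plane spanned by $X_b$ and $L_f$ would contain $L_{f_2}$. It would then not depend on $X_b$, and it would contain $L_{f_1}$ as well.
\end{enumerate}
The extended family $X$ is a motion of $\varphi^0(\xi^0,\eta)$. As $\xi^0_{f_1}$, $\xi^0_{f_2}$ and $\eta$ are independent, a motion which vanishes on the old vertices is zero. By (R2), $X$ is thus the only motion up to scalars and constants.

\smallskip
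\emph{The deformation.} We let $(\xi^0,\eta,\varepsilon)$ vary near this base point, and we set $\xi=\xi^0+\varepsilon\gamma\eta$. The linear map
\[
\flows_\C(S)\to\C^E,\qquad\zeta\mapsto(\scal{\zeta_e}{\varphi^\varepsilon_e})_e
\]
fails to be onto exactly when some non-zero family $(c_e\varphi^\varepsilon_e)_e$ is a gradient, that is, when $\varphi^\varepsilon$ is not rigid. It vanishes on the three-dimensional space $\{Y\times\xi\ |\ Y\in\C^3\}$, and $\dim\flows_\C(S)=r+3$ because $3k=2r$. Restricting it to a fixed complement of this space, we see that non-rigidity is locally the vanishing of a single determinant.

This determinant vanishes at the base point, but not identically on $\{\varepsilon=0\}$. Hence, the base point is a limit of zeros with $\varepsilon\neq0$. At such a zero close to the base point, the motions of $\xi$ modulo constants form a line, by semicontinuity. We choose a generator which converges to $X$. Then (R2) holds, the $\omega_e$ with $e\neq e_0$ have non-zero limits, and $\varepsilon\,\omega_{e_0}\to1$.

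In the decomposition $\mathscr{H}(S)=\mathscr{H}(S')\oplus\C\gamma$, with the last basis vector $\sqrt{\varepsilon}\,\gamma$, the matrix of $\Omega$ converges to $\Omega'\oplus(1)$, where $\Omega'$ is the form of $S'$. This gives (R3).

It remains to check (R1). The lines are distinct in the limit, except for the two halves $f',f''$ of an edge $f_i$; and these are not parallel, since $\xi_{f''}-\xi_{f'}=\pm\varepsilon\eta$. By (R1) for $S'$ and by (ii), the lines of two disjoint edges are not coplanar in the limit, except for the pairs $\{f,f''\}$ where $f$ is an old edge adjacent to the other half $f'$. For such a pair,
\[
\det(\xi_f,\xi_{f'},\xi_{f''})=\pm\varepsilon\det(\xi_f,\xi_{f'},\eta)\neq0
\]
by (i), so $L_f$ and $L_{f''}$ are not coplanar.
\end{proof}

\subsection{Locking one edge}
The proof of the next result follows Connelly's argument \cite{Con05}.

\begin{proposition}\label{prop:lock}
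Let $S$ be as in Proposition \ref{prop:skew}, and $e=(a\to b)$ be an edge. For a generic flow, every twist with $g_a=g_b$ is constant.
\end{proposition}

\begin{proof}
We call \emph{bodies} the pair $\{a,b\}$ and the other vertices taken one by one. Let $Q:\flows_\C\to\C^J$ record the products $\scal{\xi_f}{\xi_{f'}}$, for all the edges $f,f'$ (possibly equal) which meet a common body. If $g_a=g_b$, then $Q(g\xi)=Q(\xi)$.

Let $(\xi^*,X)$ be a skew realisation. The values of a flow at a body are fixed linear combinations of two of them, or of three of them for $\{a,b\}$. For $\xi^*$, these two or three vectors are independent by (R1). At such a family, the kernel of the differential of the Gram matrix has dimension $3$, and it consists of the infinitesimal rotations. Therefore, if $\dd Q_{\xi^*}(\zeta)=0$, there are vectors $Y_v$ with $Y_a=Y_b$ and $\zeta_f=Y_v\times\xi^*_f$ whenever $f$ meets $v$. Then $Y$ is a motion, and it is constant by (R2), since $X_a\neq X_b$. Thus $\ker\dd Q_{\xi^*}$ has dimension $3$. As $Q$ is invariant under rotations, $\dd Q$ has its maximal rank at $\xi^*$.

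A linear form on $\C^J$ defines a quadratic form on $\mathscr{H}(S)$. It vanishes on the image of $\dd Q_\xi$ if and only if the three coordinates of $\xi$ are in the kernel of this quadratic form; we then call it a \emph{stress} of $\xi$. Near $\xi^*$ the stresses form a vector bundle, and $\Omega$ is a stress of $\xi^*$. By (R3), every flow near $\xi^*$ has a stress whose kernel has dimension at most $3$. This condition is constructible, so it holds on a Zariski dense open set.

Now take a generic real flow $\xi$, and a twist with $g_a=g_b$. The point $Q(\xi)$ is a smooth point of the Zariski closure of $Q(\flows_\C)$, and its tangent space is the image of $\dd Q_\xi$. This space contains the image of $\dd Q_{g\xi}$, so every stress of $\xi$ is a stress of $g\xi$. The coordinates of $\xi$ are independent, hence they span the kernel of the stress found above. We conclude that $g\xi=M\xi$ for some $3\times3$ matrix $M$. Since the edges at $\{a,b\}$ span $\R^3$, we have $M=g_a$. Finally, each rotation $g_v$ agrees with $M$ on a plane, so $g_v=M$.
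\end{proof}

\subsection{Reduction to the trivalent case}

\begin{lemma}\label{lem:prism}
Let $S$ be loopless and essentially $4$-edge-connected, and $a$ be a vertex of degree $j\geq4$. Take the prism over a $j$-cycle, and subdivide each of its $j$ rungs by a vertex, called a terminal. Replace $a$ by this graph $P$, with one edge of $a$ attached to each terminal. The resulting graph is essentially $4$-edge-connected.
\end{lemma}

\begin{proof}
Consider a cut of size at most three. If it does not split $P$, then it is a cut of $S$, and it isolates a vertex of degree three. Suppose that it splits $P$. The prism is essentially $4$-edge-connected, so one side $A$ of the induced cut of $P$ is a terminal, a vertex of the prism, or such a vertex together with the adjacent terminal. Moving $A$ to the other side removes at least two edges from the cut, and adds at most one. We obtain a partition of the vertices of $S$ which is crossed by at most two edges, so one of its parts is empty. Thus $A$ was a whole side of the original cut. The third possibility gives four edges, so $A$ is a single trivalent vertex.
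\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity} for $G=\SU(2)$]
Suppose that $S$ has a trivalent quotient, and let $\overline{S}$ be obtained by merging its parts. We have $\dim\mathscr{H}(\overline{S})\geq3$, so a generic flow spans $\R^3$ on $\overline{S}$. At each vertex of $\overline{S}$, the three vectors lie in a plane; we take the half-turn around its normal. This twist sends $\xi$ to $-\xi$, so it is not constant, and it lifts to $S$.

We prove the converse by induction on $k$. Loops can be deleted, and the case $k=1$ is trivial. Suppose that some set $A$ with $|A|,|A^c|\geq2$ has a cut of size three. The graphs $S/A$ and $S/A^c$ are $3$-edge-connected and have no trivalent quotient, so a generic flow $\xi$ is globally rigid on both. Given a twist $g$, the values of $\xi$ and of $g\xi$ on the cut form two triangles with the same side lengths. Let $g_*$ be a rotation which maps the first one to the second one. Giving the value $g_*$ to the merged vertex, we obtain twists on $S/A$ and on $S/A^c$. Hence $g=g_*$ everywhere.

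Otherwise, $S$ is essentially $4$-edge-connected. If it is trivalent, then $k=2$ and the result is clear. If not, we apply Lemma \ref{lem:prism} to all the vertices of degree at least four. This yields a graph $S^+$ as in Proposition \ref{prop:skew}. The twists on $S$ lift to twists on $S^+$ which agree at the two ends of an edge of a prism, and we conclude by Proposition \ref{prop:lock}.
\end{proof}

\section{Asymptotics of the graph functionals}\label{sec:asymptotics}
In this section, $G$ is arbitrary and $S$ is $3$-edge-connected. We set
\[
p=n(k-1),\qquad m=2lr-p=\dim\flows-dr.
\]
If $x$ is a regular value, then $\sigma^{-1}(x)$ is empty or a compact manifold of dimension $m$, and all its points are rigid. Since a generic flow is rigid, $\sigma(\flows)$ has non-empty interior.

\subsection{The oscillatory integral}
We use coherent states, as was done for $\SU(2)$ in \cite{CM15}. Let $v_\lambda$ be a unit highest weight vector of $V^\lambda$, and $\Delta^\lambda(h)=\scal{v_\lambda}{h\,v_\lambda}$. Then $\Delta^{\lambda+\mu}=\Delta^\lambda\Delta^\mu$, and by Schur's lemma,
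\[
\ch^\lambda(h)=d_\lambda\int_{G/T}\Delta^\lambda(u^{-1}hu)\,\dd u .
\]
By left invariance we can fix $g_o=1$. So, for dominant $\lambda\in A_S$,
\begin{equation}\label{eq:integral}
\GF_S(\lambda)=\Big(\prod_ed_{\lambda_e}\Big)\int_{\mathscr{M}}F_\lambda,\qquad F_\lambda(g,u)=\prod_e\Delta^{\lambda_e}(h_e),\qquad h_e=u_e^{-1}g_a^{-1}g_bu_e .
\end{equation}
Here $\mathscr{M}=\Gad^{V\setminus o}\times(G/T)^E$ carries its invariant probability measure. The condition $\lambda\in A_S$ ensures that $F_\lambda$ does not depend on the lifts of the $g_a$ to $G$.

For $x\in(C')^E$, the formula $\xi_e=u_e\cdot x_e$ identifies $(G/T)^E$ with $\mathscr{O}_x$. We define an analytic map $\Theta_x=(\Theta'_x,\Theta''_x)$ on $\mathscr{M}$ by
\[
\Theta'_x=(g_a\cdot\xi_e-g_b\cdot\xi_e)_e,\qquad\Theta''_x=\partial\xi .
\]
Its zeros are the pairs made of a flow $\xi\in\sigma^{-1}(x)$ and of a twist of $\xi$.

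\begin{lemma}\label{lem:phase}
The following estimates hold locally uniformly in $x\in(C')^E$, for some $c>0$.
\begin{enumerate}
\item We have $|F_{tx}|\leq\exp(-ct\,|\Theta'_x|^2)$ on $\mathscr{M}$.
\item Near a zero of $\Theta'_x$, we have $F_{tx}=\E^{t\Phi_x}$, where $\Phi_x$ is analytic, is linear in $x$, and satisfies
\[
\mathrm{Re}\,\Phi_x\leq-c\,|\Theta'_x|^2,\qquad\dd\Phi_x=\I\,\scal{\partial\xi}{g^{-1}\dd g}+O(|\Theta'_x|).
\]
In particular, $|\dd\Phi_x|^2-\mathrm{Re}\,\Phi_x\geq c\,|\Theta_x|^2$.
\item At a zero of $\Theta_x$, the kernel of the Hessian of $\Phi_x$ lies in the complexification of $\ker\dd\Theta_x$. If $x$ is a regular value, then the projection $(g,\xi)\mapsto\xi$ maps $\ker\dd\Theta_x$ injectively into the tangent space of $\sigma^{-1}(x)$; hence, $\dd\Theta_x$ has rank at least $2p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $hT\mapsto\C\,hv_\rho$ embeds $G/T$ in a projective space. Therefore, the distance from $h$ to $T$ satisfies $|\Delta^\rho(h)|\leq\exp(-c\,\mathrm{dist}(h,T)^2)$. The functions $\Delta^\varpi$ of the fundamental weights have modulus at most $1$, and their product is $\Delta^\rho$. Moreover, $\mathrm{dist}(h_e,T)$ is comparable to $|h_e\cdot x_e-x_e|=|g_a\cdot\xi_e-g_b\cdot\xi_e|$. This proves (1).

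Near a point of $T$, we choose logarithms of the $\Delta^\varpi$, and we extend them linearly to functions $f_y=\log\Delta^y$ with $y\in\tlie$. We set $\Phi_x=\sum_ef_{x_e}(h_e)$; the previous argument bounds its real part. At the points of $T$, we have $\dd f_y=\I\scal{y}{h^{-1}\dd h}$. Since $T$ fixes $y$, it follows that on $G\times G$,
\[
\dd\big(f_y(k_1^{-1}k_2)\big)=\I\,\scal{y}{k_2^{-1}\dd k_2-k_1^{-1}\dd k_1}+O\big(\mathrm{dist}(k_1^{-1}k_2,T)\big).
\]
With $k_1=g_au_e$ and $k_2=g_bu_e$, the terms in $\dd u_e$ cancel, and the main term becomes $\I\scal{\xi_e}{g_b^{-1}\dd g_b-g_a^{-1}\dd g_a}$. Summing over the edges gives (2).

If the Hessian annihilates a complex vector $v$, we pair with $\overline{v}$ and take real parts; the first estimate in (2) yields $\dd\Theta'_x(v)=0$. On $\ker\dd\Theta'_x$, the second estimate shows that the Hessian is $v\mapsto\I\scal{\dd\Theta''_x(v)}{g^{-1}\dd g}$, so $\dd\Theta''_x(v)=0$ as well. Finally, if $x$ is a regular value, then $g\xi\in\sigma^{-1}(x)$ is rigid, and the injectivity is Lemma \ref{lem:basic}(1). The rank is thus at least $\dim\mathscr{M}-m=2p$.
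\end{proof}

We shall use the two standard estimates for a phase with $\mathrm{Re}\,\Phi\leq0$ and a compactly supported amplitude $\chi$ \cite[Theorems 7.7.1 and 7.7.5]{Hor90}. Both are uniform in compact smooth families. First, for every integer $j\geq0$,
\begin{equation}\label{eq:nonstationary}
\left|\int\chi\,\E^{t\Phi}\right|\leq C_j\,t^{-j}\sum_{|\alpha|\leq j}\sup\Big(|\partial^\alpha\chi|\,\big(|\dd\Phi|^2-\mathrm{Re}\,\Phi\big)^{|\alpha|/2-j}\Big).
\end{equation}
Secondly, suppose that the only critical point $z_0\in\R^N$ in the support is non-degenerate, and that $\mathrm{Re}\,\Phi(z_0)=0$. Then
\begin{equation}\label{eq:stationary}
\int\chi\,\E^{t\Phi}=\left(\frac{2\pi}{t}\right)^{N/2}\E^{t\Phi(z_0)}\left(\frac{\chi(z_0)}{\det(-\Phi''(z_0))^{1/2}}+O(t^{-1})\right).
\end{equation}

\subsection{The rigid case}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Theorem \ref{thm:rigidity}, the flows which are not globally rigid form a semialgebraic set of dimension smaller than $m+dr$. So the points $x$ whose fibre meets this set in dimension at least $m$ form a semialgebraic cone of dimension smaller than $dr$. We let $\mathscr{N}$ be the union of its closure and of the set of non-regular values.

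Fix $x_0\notin\mathscr{N}$. By compactness, it suffices to prove the estimate for $x$ close to $x_0$. We use a partition of unity on $\mathscr{M}$, subordinate to small neighbourhoods of points $z_0$ of three kinds. We choose the supports of the first two kinds disjoint from the compact set $\{1\}\times\sigma^{-1}(x_0)$.

\smallskip
\emph{Points which are not zeros of $\Theta_{x_0}$.} By Lemma \ref{lem:phase} and \eqref{eq:nonstationary}, their contribution to the integral in \eqref{eq:integral} is $O(t^{-j})$ for every $j$.

\smallskip
\emph{Zeros with $g\neq1$.} We select $2p$ scalar components $w$ of $\Theta_x$ whose differentials are independent at $(x_0,z_0)$. We complete them into coordinates $(w,y)\in\R^{2p}\times\R^m$, which depend analytically on $x$, and we set $\psi(x,y)=|\Theta_x(0,y)|^2$.

If $\psi(x_0,\cdot)$ vanished identically, the zeros of $\Theta_{x_0}$ would contain a manifold of dimension $m$ through $z_0$. By Lemma \ref{lem:phase}(3), it would project onto an open subset of $\sigma^{-1}(x_0)$, made of flows with a non-constant twist. This is impossible since $x_0\notin\mathscr{N}$. Hence, some directional derivative of $\psi$ in $y$, of order $N\geq1$, is bounded away from zero near the base point. The one-variable sublevel set estimate gives $\mathrm{Leb}\{y\ |\ \psi(x,y)\leq\tau\}=O(\tau^{1/N})$. If $|\Theta_x|\leq2s$, then $|w|\leq2s$ and $\psi=O(s^2)$. Therefore, in our neighbourhood,
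\[
\vol\{|\Theta_x|\leq2s\}=O(s^{2p+2/N}).
\]
Take $s=t^{-1/2+\beta}$ with $\beta>0$ small, and split the amplitude with a smooth function of $\Theta_x/s$, equal to $1$ on the unit ball and supported in the ball of radius $2$. The inner part is bounded by the volume above, which is $O(t^{-p-\kappa})$ for some $\kappa>0$ if $\beta$ is small enough. On the outer part, $|\dd\Phi_x|^2-\mathrm{Re}\,\Phi_x\geq cs^2$, and the derivatives of order $|\alpha|$ of the amplitude are $O(s^{-|\alpha|})$. By \eqref{eq:nonstationary}, this part is $O((ts^2)^{-j})=O(t^{-2\beta j})$ for every $j$.

\smallskip
\emph{Zeros with $g=1$.} We use coordinates $(Y,w,y)$, with $g=\exp Y$, $w=\partial\xi$ and $y\in\R^m$. With the principal logarithms, $\Phi_x=\I\scal{w}{Y}+O(|Y|^2)$. For fixed $y$, the origin is a critical point in $(Y,w)$, and
\[
-\Phi_x''=\begin{pmatrix}H&-\I\,\mathrm{id}\\-\I\,\mathrm{id}&0\end{pmatrix}\qquad\text{with }\mathrm{Re}\,H\geq0.
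\]
The determinant is $1$. So is its square root, as one sees by shrinking $H$ to $0$. The Haar measure has density $\vol(\Gad)^{1-k}$ at $Y=0$. We apply \eqref{eq:stationary}, integrate over $y$ and sum over the partition of unity. The integral over $y$ of the density of the measure of $\mathscr{O}_x$ at $w=0$ is $\varrho_S(x)$, so the total contribution is
\[
\left(\frac{2\pi}{t}\right)^p\left(\frac{\varrho_S(x)}{\vol(\Gad)^{k-1}}+O(t^{-1})\right).
\]
It remains to multiply by $\prod_ed_{tx_e}=t^{lr}(\prod_e\delta(x_e)+O(t^{-1}))$.
\end{proof}

\subsection{The oscillating case}
Here $G=\SU(2)$, and the weights are integers. If $g$ is a twist of a nowhere vanishing flow $\xi$, then $g_a^{-1}g_b$ is a rotation around $\xi_e$, of some angle $\theta_e$. Equivalently, $h_e\in T$. The twist defines a character
\[
\chi(\nu)=\prod_e\E^{\nu_e}(h_e)
\]
of the lattice $A_S$. On the generators of $2\Z^E\subset A_S$, it takes the values $\E^{\pm\I\theta_e}$.

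\begin{lemma}\label{lem:torsion}
For almost every flow, the character of every non-constant twist has infinite order on $2\Z^E$.
\end{lemma}

\begin{proof}
There are countably many families of angles in $\pi\mathbb{Q}$, so we may fix $\theta$, with $\theta_{e_0}\notin2\pi\Z$ for some edge $e_0$. A flow has a twist with these angles if and only if, along each cycle, the ordered product of the corresponding rotations or of their inverses is $1$. This is an analytic condition on the connected set of nowhere vanishing flows. If it holds on a set of positive measure, it holds everywhere.

By $3$-edge-connectivity, some flow $\xi^0$ vanishes on $e_0$ only. Let $\gamma$ be a cycle through $e_0$. We write the condition along $\gamma$ for $\xi^0+\varepsilon\gamma\eta$, and we let $\varepsilon$ decrease to $0$. We find that the rotation of angle $\theta_{e_0}$ around $\eta$ does not depend on $\eta$, which is absurd.
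\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose first that $S$ is trivalent with $k\geq4$; the expansion below is of the type found in \cite{CM15}. We have $m=3$. If $x\in\sigma(\flows)$ is a regular value, then the triangle at each vertex is non-degenerate, by rigidity. So $\sigma^{-1}(x)$ is a finite union of free orbits, with representatives $\xi^1,\ldots,\xi^s$. Over the regular values, $\sigma$ maps the invariant null sets to null sets. Hence, for almost every $x$, the $\xi^i$ span $\R^3$ and satisfy Lemma \ref{lem:torsion}. As $\xi^1$ and $-\xi^1$ are then not conjugate, $s\geq2$.

For each pair $(i,j)$, there is a unique twist $g^{ij}\in\SO(3)^V$, not normalised at the root, with $g^{ij}\xi^i=\xi^j$. Let $\chi_{ij}$ be its character. From $g^{ii''}=g^{i'i''}g^{ii'}$, we get $\chi_{ii''}=\chi_{ii'}\chi_{i'i''}$. The zeros of $\Theta_x$ form $s^2$ free orbits for the action $(g,u)\mapsto(hgh^{-1},hu)$ of $\SO(3)$, and this action preserves $F_\lambda$. By Lemma \ref{lem:phase}(3), these orbits are non-degenerate critical points on the quotient. They vary smoothly with $x$.

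Fix $\lambda_t\in A_S$ with $\lambda_t/t\to x$, and let $\nu\in A_S$. Near the zeros, $F_{\lambda_t+\nu}=F_{\lambda_t}F_\nu$, where $F_\nu$ is a smooth function which we treat as an amplitude. By \eqref{eq:nonstationary} and \eqref{eq:stationary},
\begin{equation}\label{eq:oscillation}
t^{-D}\,\GF_S(\lambda_t+\nu)=\sum_{i,j=1}^sc_{ij}(t)\,\chi_{ij}(\nu)+o(1),
\end{equation}
where $c_{ij}(t)$ does not depend on $\nu$, and $|c_{ij}(t)|$ has a non-zero limit.

Now let $S$ be any graph with a trivalent quotient $\overline{S}$. By Lemma \ref{lem:cut}, $\GF_S=\GF_{\overline{S}}\,\prod_A\GF_{S/A^c}$, where $A$ runs over the parts. The graphs $S/A^c$ have fewer vertices than $S$, so we can iterate. We end with a product in which each factor either has no trivalent quotient, or is trivalent with at least four vertices; the second kind occurs. The exponents $D$ add up along a cut of size three. For almost every $x\in\sigma(\flows)$, the normalised factors of the first kind have positive limits by Theorem \ref{thm:main}(1), and those of the second kind satisfy \eqref{eq:oscillation}.

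We view all the $\chi_{ij}$ of all the factors as characters of $A_S$. Those with $i\neq j$ have infinite order, so the group that they generate has a homomorphism $\psi$ to $\R$ which vanishes on none of them. In each factor, $\psi(\chi_{ij})=\psi_j-\psi_i$ with distinct numbers $\psi_1,\ldots,\psi_s$. So the maximum is positive, and it is attained by a single pair. Expanding the product, we obtain
\[
t^{-D}\,\GF_S(\lambda_t+\nu)=\sum_\chi c_\chi(t)\,\chi(\nu)+o(1),
\]
a finite sum over distinct characters. The character $\chi$ which maximises $\psi$ is non-trivial, and it comes from a single term, so $|c_\chi(t)|$ has a non-zero limit. If the left-hand side had a limit independent of $\nu$, the linear independence of the characters would force $c_\chi(t)\to0$. This is a contradiction.
\end{proof}

\section{From graph functionals back to Poisson geometric graphs}\label{sec:poisson}
Take $N$ Haar distributed points on $G$, and connect those at distance at most $(\ell/N)^{1/n}$. The spectral measure of this graph has a limit as $N\to\infty$. By the circuit expansion of \cite[\S5.1]{Mel18}, each moment of the limit is an explicit polynomial in the quantities
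\[
e_\Gamma=\left(\frac{\ell}{\vol(G)}\right)^{|\Gamma|-1}\int_{\glie^{|\Gamma|-1}}\ \prod_{\{a,b\}\in E(\Gamma)}1_{|X_b-X_a|\leq1}\,\dd X\qquad(X_o=0),
\]
where $\Gamma$ is a single edge or a simple $2$-connected graph with $|\Gamma|$ vertices. The purpose of \eqref{eq:conj} in that paper was to write $e_\Gamma$ as an integral over Weyl chambers. Let us check that our function $q_S$ does so, even in the oscillating case.

Let $\Gamma$ be $2$-connected. We contract edges which belong to cuts of size two, one at a time, until we reach a $3$-edge-connected graph $S$. The flows are unchanged, and each edge of $\Gamma$ carries, up to sign, the same value as a unique edge $e$ of $S$. Let $l_e$ be the number of edges of $\Gamma$ which correspond to $e$. If $S$ is a loop, we set $q_S=\delta$. We denote by $\widehat{B}(x)=(2\pi/|x|)^{n/2}J_{n/2}(|x|)$ the Fourier transform of the unit ball of $\glie$, and we normalise $\dd x$ so that the weight lattice has covolume $1$.

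\begin{proposition}
For every $G$ and every $2$-connected graph $\Gamma$,
\[
e_\Gamma=\frac{\ell^{|\Gamma|-1}}{|Z(G)|^{k-1}}\ \lim_{\tau\downarrow0}\int_{C^E}\prod_{e\in E}\left[\left(\frac{\widehat{B}(x_e)\,\E^{-\tau|x_e|^2}}{\vol(G)}\right)^{l_e}\delta(x_e)\right]q_S(x)\,\dd x .
\]
\end{proposition}

\begin{proof}
We convolve each indicator function with a Gaussian kernel; by dominated convergence, we recover $e_\Gamma$ as $\tau\to0$. By Fourier inversion, the smoothed integral is
\[
(2\pi)^{-n(r-k+1)}\int_{\flows}\prod_e\big(\widehat{B}(\xi_e)\,\E^{-\tau|\xi_e|^2}\big)^{l_e}\,\dd\xi,
\]
where $\dd\xi$ is the Lebesgue measure of the values outside a spanning tree. Weyl's integration formula, with the constant given by \cite{Mac80}, reads $\dd\xi_e=(2\pi)^n\,\vol(G)^{-1}\,\delta(x_e)^2\,\dd x_e\,\dd u_e$. Since almost every flow is rigid, the image of $\dd\xi$ by $\sigma$ is absolutely continuous. By the coarea formula, its density is $((2\pi)^n/\vol(G))^r\,\varrho_S(x)\prod_e\delta(x_e)^2$. We conclude with \eqref{eq:q} and the relation $\sum_el_e=(|\Gamma|-1)+(r-k+1)$.
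\end{proof}

\section{Appendix: Skew realisations of \texorpdfstring{$K_{3,3}$}{K33} and of the cube}
Given non-zero conductances $s_e$, we call a function $y$ on $V$ \emph{harmonic} if $(s_e(y_b-y_a))_e$ is a flow. If $X:V\to\R^3$ is harmonic and injective, then $\xi_e=s_e(X_b-X_a)$ is a nowhere vanishing flow, and $X$ is a motion with $\omega_e=1/s_e$. A scalar flow $z$ belongs to $\ker\Omega$ if and only if $(\omega_ez_e)_e$ is a gradient. So (R3) means that the harmonic functions form a space of dimension at most $4$.

Both graphs are bipartite, with vertices $a_i$ and $b_j$. In the configurations below, any two points $X_{a_i}$ and any two points $X_{b_j}$ are affinely independent, which gives (R1). Moreover, the four sides of a $4$-cycle then satisfy a single linear relation, so a motion multiplies them by a common scalar. Any two edges are linked by a chain of $4$-cycles sharing edges, whence (R2). It remains to give $X$ and $s$.

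\subsection{The complete bipartite graph}
We place three distinct points $X_{a_i}$ on a line, and three distinct points $X_{b_j}$ on a second line which is not coplanar with the first. Let $(\alpha_i)$ and $(\beta_j)$ be the coefficients of the affine relations between these two triples; none of them vanishes. With $s_{ij}=\alpha_i\beta_j$, a function is harmonic if and only if $\sum_i\alpha_iy_{a_i}=\sum_j\beta_jy_{b_j}=0$. This space has dimension $4$, and it contains the coordinates of $X$.

\subsection{The cube}
Here $1\leq i,j\leq4$, and $a_i$ is adjacent to $b_j$ when $i\neq j$. We use a pair of Möbius tetrahedra. The matrix
\[
M=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}
\]
satisfies $M^tM=3\,\mathrm{id}$, and all its $2\times2$ minors are equal to $\pm1$ or $\pm2$. Let $(u_i)$ be the standard basis of $\R^4$, and $v_j=\sum_iM_{ji}u_i$, so that $\sum_jM_{ji}v_j=3u_i$. Choose a linear form $\phi$ which vanishes on none of these eight vectors. In the affine space $\{\phi=1\}$, we set
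\[
X_{a_i}=\frac{u_i}{\phi(u_i)},\qquad X_{b_j}=\frac{v_j}{\phi(v_j)},\qquad s_{ij}=M_{ji}\,\phi(u_i)\,\phi(v_j).
\]
The affine independence follows from the non-vanishing of the minors. A function $y$ is harmonic if and only if
\[
\phi(v_j)\,y_{b_j}=\sum_iM_{ji}\,\phi(u_i)\,y_{a_i}\qquad\text{and}\qquad3\,\phi(u_i)\,y_{a_i}=\sum_jM_{ji}\,\phi(v_j)\,y_{b_j}
\]
for all $j$ and all $i$. Thus $X$ is harmonic, and a harmonic function is determined by its four values $y_{a_i}$.

\end{document}
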